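\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\ord}{\operatorname{ord}}

\title{ZERO COUNTING ESTIMATES FOR ALGEBRAICALLY DEPENDENT MAHLER FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_1,\dots,f_n$ be power series with algebraic coefficients that solve a system of Mahler equations, linear or not, and let $t\ge1$ be their transcendence degree over $\C(z)$. We prove that a non-zero function $P(z,f_1,\dots,f_n)$, where $P$ is a complex polynomial of bi-degree $(M,N)$, has at most $K(M+N+1)(N+1)^t$ zeros in any fixed compact set. Zorin's multiplicity lemma gives this bound for the single point $z=0$, under a hypothesis on stable ideals. We need no such hypothesis. The estimate is optimal up to the constant, holds in $p$-adic discs too, and comes with an optimal lower bound for the maximum modulus. For one solution of a linear Mahler equation of arbitrary order, we show that the exponent $t$ can be replaced by $2$.
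\end{abstract}

\section{Introduction}

Let $f=(f_1,\dots,f_n)$ be a tuple of functions holomorphic in a domain $\cD\subset\C$ containing $0$, and let $t$ be the transcendence degree of $\C(z,f)$ over $\C(z)$. We assume $t\ge1$ throughout. We say that a polynomial $P(z,X_1,\dots,X_n)$ has bi-degree at most $(M,N)$ if its degree in $z$ is at most $M$ and its total degree in the $X_i$ is at most $N$.

A \emph{multiplicity estimate} bounds, in terms of $M$ and $N$, the order at $z=0$ of a non-zero function $g=P(z,f(z))$. This article is about a larger quantity,
\[
\cN(g,\cE)=\sum_{a\in\cE}\ord_{z=a}g ,
\]
the number of all zeros of $g$ in a compact set $\cE\subset\cD$.

Linear algebra shows what can be expected. The functions $g$ form a space of dimension at least $(M+1)\binom{N+t}{t}$. So one of them, not identically zero, has at least
\begin{equation}\label{lower}
(M+1)\binom{N+t}{t}-1
\end{equation}
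zeros at prescribed points. Lacunary series show that no upper bound holds for arbitrary $f$, and one therefore imposes functional equations. We consider systems of Mahler's type, for example
\begin{equation}\label{system}
f_i(p(z))=\frac{A_i(z,f(z))}{A_0(z,f(z))},\qquad i=1,\dots,n,
\end{equation}
where the $A_i$ are polynomials and $p$ is a non-zero rational function vanishing at $0$ to order at least $2$.

Multiplicity estimates for such systems were proved by Nishioka \cite{Ni} and T\"opfer \cite{To}, under a restriction on the degrees of the $A_i$. Zorin \cite{Z1,Z2} obtained the optimal exponent from a formal multiplicity lemma, which is modelled on Nesterenko's theorem for differential systems \cite{Ne}. In the present setting his result reads as follows.

\begin{theorem}[Zorin, \cite{Z2}]\label{zorin}
Let $f$ solve \eqref{system}. Assume that the associated map $\phi$ of the polynomial ring is admissible and that its stable ideals satisfy the $(\phi,\mathcal K)$-property of \cite{Z2}. Then
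\begin{equation}\label{mult}
\ord_{z=0}P(z,f(z))\le K(M+N+1)(N+1)^t
\end{equation}
whenever $P$ has bi-degree at most $(M,N)$ and $P(z,f(z))\ne0$. For linear systems no assumption on stable ideals is needed.
\end{theorem}

For the linear case see also \cite[Lemma 3.8]{AF}. These results use the fact that $0$ is a fixed point of $p$, and they say nothing about the other zeros.

Bounds for $\cN(g,\cE)$ have been studied mostly for differential equations. Binyamini \cite{B2} obtained a polynomial bound, with a non-optimal exponent, for vector fields with constructible orbits. Recently Binyamini and Salant \cite{BS} obtained the optimal exponent under a global $D$-property; their polynomial $P$ has coefficients in a number field, and its height enters the bound. Closest to our setting is the work of Comte and Yomdin \cite{CY}. They derive polynomial bounds, again with a loss in the exponent, from a multiplicity estimate and the arithmetic of the Taylor coefficients.

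We show that the right-hand side of \eqref{mult} bounds all the zeros at once. Here is a simplified version of our principal result, Theorem~\ref{main}.

\begin{theorem}[Zero counting lemma, simplified version]\label{intro_main}
Let $f\in\Qb[[z]]^n$ solve a system \eqref{system} with $p\in\Qb(z)$, and let $\cE\subset\cD$ be compact. There is a constant $K$ such that
\[
\cN\bigl(P(z,f(z)),\cE\bigr)\le K(M+N+1)(N+1)^t
\]
for every $P\in\C[z,X_1,\dots,X_n]$ of bi-degree at most $(M,N)$ with $P(z,f(z))\neq0$.
\end{theorem}

Nothing is assumed about stable ideals, the degrees of the $A_i$, or algebraic independence. The coefficients of $P$ are arbitrary complex numbers, and they do not enter the bound. The full statement also covers implicit systems and $p$-adic discs, and it bounds the maximum modulus of $P(z,f(z))$ from below.

One motivation of \cite{Z2} was that the functions of interest must usually be completed by others to form a system. The exponent $t$ then counts the added functions too. For a single solution of a linear equation of order $\ell$ it can be as large as $\ell$, and the exponent in the estimate of Coons \cite{Co} also grows with $\ell$. We remove this dependence.

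\begin{theorem}\label{single}
Let $f\in\C[[z]]$ be transcendental over $\C(z)$ and satisfy
\[
a_0(z)f(z)+a_1(z)f(z^d)+\dots+a_\ell(z)f(z^{d^\ell})=0,
\]
where $d\ge2$, $a_j\in\C[z]$ and $a_0a_\ell\ne0$. There is a constant $K$ such that every non-zero $P\in\C[z,X]$ of bi-degree at most $(M,N)$ satisfies
\[
\ord_{z=0}P(z,f(z))\le K(M+1)(N+1)^2 .
\]
If $f\in\Qb[[z]]$, the same bound holds for $\cN(P(z,f(z)),\cE)$, with $K$ depending on $\cE$.
\end{theorem}

We now describe the proof of Theorem~\ref{intro_main}. A multiplicity estimate says that one of the first $m$ Taylor coefficients of $g$ is non-zero. To count zeros we need one of them to be not too small. As in \cite{B2,CY}, we take a non-zero minor of the matrix of Taylor coefficients of the monomials, and we bound it from below by an arithmetic argument. Cramer's rule would now lose a factor equal to the size of the matrix. To avoid this loss we double the degrees and use, as in Siegel's method, all the multiples of $P$ together. If $g$ is small, then the matrix is small on a subspace whose dimension is a fixed proportion of the total, and the size cancels. This is the transference lemma of Section~\ref{sec_transference}.

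The lemma needs \eqref{mult} as an input. The results quoted above do not provide it for all non-linear systems, so we prove it in Section~\ref{sec_origin}. We follow Nesterenko's descent \cite{Ne}, in the form with Samuel multiplicities given by Binyamini \cite{B1}. In place of a hypothesis on stable ideals, we use a local inverse of the system, which brings nearby points still closer to $f$.

Two natural statements remain unproved. The first is Theorem~\ref{intro_main} for series with arbitrary complex coefficients. We obtain it only for linear systems with $p(z)=z^d$ and for $M$ large in terms of $N$ (Proposition~\ref{complex}). The second is Theorem~\ref{single} with the exponent $1$, which \eqref{lower} suggests. Also, unlike \cite{Z2}, we work in characteristic zero only.

\section{Framework, definitions and first properties}

\subsection{General framework}

We fix a non-zero $p\in\C(z)$ with $d=\ord_{z=0}p\ge2$. Let $\Omega$ be the field of formal Puiseux series in $z$ over $\C$, with its valuation $\ord$. The substitution $z\mapsto p(z)$ extends to a $\C$-algebra endomorphism $\sigma$ of $\Omega$ with $\ord\sigma g=d\cdot\ord g$. The order of a vector is the least order of its coordinates. If the vectors $\beta,\beta'$ have non-negative order and $Q$ is a polynomial, then
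\begin{equation}\label{lip}
\ord\bigl(Q(z,\beta)-Q(z,\beta')\bigr)\ge\ord(\beta-\beta').
\end{equation}

\begin{definition}
We call $f\in\C[[z]]^n$ a \emph{Mahler tuple} if each $\sigma f_i$ is algebraic over $\C(z,f)$. It is \emph{defined over $\Qb$} if $f\in\Qb[[z]]^n$ and $p\in\Qb(z)$.
\end{definition}

Solutions of \eqref{system} are Mahler tuples. A comparison of transcendence degrees shows that solutions of rational systems $f(z)=R(z,f(p(z)))$ are Mahler tuples too.

Given a Mahler tuple $f$, we choose among its coordinates a transcendence basis $w=(w_1,\dots,w_t)$ over $\C(z)$. The field $\C(z,f,\sigma f)$ has transcendence degree $t+1$ over $\C$, and $p,\sigma w_1,\dots,\sigma w_t$ are algebraically independent. Hence
\begin{equation}\label{inverse}
w_1,\dots,w_t\ \text{ are algebraic over }\ \C(p,\sigma w).
\end{equation}
If $f$ is defined over $\Qb$, these statements also hold over $\Qb$, because $\Qb((z))$ and $\C$ are linearly disjoint over $\Qb$.

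We write $X=(X_1,\dots,X_t)$, and we denote by $V(M,N)$ the space of polynomials in $z,X$ of bi-degree at most $(M,N)$. Constants never depend on $M$, $N$ or the polynomial under consideration, unless this is indicated.

\subsection{Definitions and properties related to commutative algebra}

The first lemma eliminates algebraic quantities at the cost of a constant factor in the degrees.

\begin{lemma}\label{elim}
Let $k$ be a field, $b\in k[U]$ and $A\in k[U,X]$. Let $H_0\in k[U][Y]$ and $H_1,\dots,H_s\in k[U,X][Y]$ be monic in $Y$, of positive degree. There is an integer $C_0$ with the following property.

Let $\cO$ be a domain containing $k$, and let $u,x_1,\dots,x_t,y_0,\dots,y_s\in\cO$ satisfy
\[
b(u)A(u,x)\neq0,\qquad H_0(u,b(u)y_0)=0,\qquad H_i(u,x,A(u,x)y_i)=0\quad(1\le i\le s).
\]
Let $Q\in k[Y_0,\dots,Y_s]$ have degree at most $M$ in $Y_0$ and at most $N$ in the other variables, where $M\ge N\ge1$. If $Q(y)\ne0$, then there is $Q^\sharp\in V(C_0M,C_0N)$, with coefficients in $k$, such that $Q^\sharp(u,x)$ is a non-zero multiple of $Q(y)$ in $\cO$.
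\end{lemma}

\begin{proof}
The algebra $k[U,X][Y_0,\dots,Y_s]/(H_0(Y_0),\dots,H_s(Y_s))$ is free over $k[U,X]$, of some rank $e$, with a basis of monomials. In this basis the matrix of $Y_0$ has entries in $k[U]$. The element
\[
G=b^MA^NQ(Y_0/b,Y_1/A,\dots,Y_s/A)
\]
is a $k$-linear combination of products $b^{M-i}Y_0^iA^{N-|I|}Y_1^{I_1}\cdots Y_s^{I_s}$. So the entries of its matrix have degree $O(M+N)$ in $U$ and $O(N)$ in $X$. Therefore the coefficients $G_1,\dots,G_e$ of its characteristic polynomial lie in $V(C_0M,C_0N)$ for a suitable $C_0$.

By the Cayley--Hamilton theorem, the non-zero element $g=b(u)^MA(u,x)^NQ(y)$ satisfies $g^e+\sum_jG_j(u,x)g^{e-j}=0$. Let $j$ be the largest index with $G_j(u,x)\ne0$. Cancelling $g^{e-j}$, we see that $g$ divides $G_j(u,x)$. We take $Q^\sharp=G_j$.
\end{proof}

\begin{corollary}\label{reduce}
Let $P$ have bi-degree at most $(M,N)$, with $M\ge N\ge1$ and $P(z,f)\neq0$. There is $P^\sharp\in V(C_0M,C_0N)$ such that $P^\sharp(z,w)$ is a non-zero multiple of $P(z,f)$ in $\C[z,f]$. If $f$ is defined over $\Qb$, then $\C$ may be replaced by any extension of $\Qb$.
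\end{corollary}

\begin{proof}
Choose $A\neq0$ such that every $A(z,w)f_i$ is integral over the polynomial ring in $z,w$, and let $H_i$ be the corresponding monic equations. Apply Lemma~\ref{elim} with $u=y_0=z$, $b=1$, $H_0=Y-U$, $x=w$ and $y_i=f_i$.
\end{proof}

Let $\cO$ be a Noetherian local ring and $\ga$ an ideal primary to its maximal ideal. We write $e(\ga,\cO)$ for the Samuel multiplicity; in dimension zero it is the length of $\cO$. We use the following facts, for which see \cite[\S\S14 and 17]{Ma} and \cite[\S9.6]{La}.
\begin{itemize}
\item[(M1)] One has $e(\ga,\cO)=\sum\operatorname{length}(\cO_{\mathfrak p})\,e(\ga,\cO/\mathfrak p)$, summed over the primes with $\dim\cO/\mathfrak p=\dim\cO$.
\item[(M2)] If $\cO$ is Cohen--Macaulay and $\ga$ has $\dim\cO$ generators, then $e(\ga,\cO)$ is the length of $\cO/\ga$.
\item[(M3)] If $\cO$ is a domain and $Q\in\cO$ is non-zero and integral over $\ga$, then $e(\ga,\cO)=e(\ga+Q\cO,\cO)\le e(\ga,\cO/Q\cO)$.
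\item[(M4)] Let $\cO$ be the local ring of a complex variety at a point. An element $Q$ is integral over $\ga$ if $\psi(Q)\in\psi(\ga)\C[[\tau]]$ for every local $\C$-homomorphism $\psi:\cO\to\C[[\tau]]$.
\end{itemize}

\subsection{Definitions and properties related to diophantine geometry}

\subsubsection{Degrees}

Let $\kappa\ge1$ be an integer and put $V_j=V(\kappa j,j)$. This is the space of sections of the $j$-th power of the very ample bundle $L=\cO(\kappa,1)$ on $\PP^1\times\PP^t$. For an irreducible variety $W\subset\C^{1+t}$, let $\deg W$ be the $L$-degree of its closure, and extend this to cycles by linearity. The whole space has degree $(t+1)\kappa$. For $j\ge1$, the embedding defined by $V_j$ gives the following standard facts (see \cite{Fu}).
\begin{itemize}
\item[(D1)] The restriction of $V_j$ to $W$ has dimension at most $j^{\dim W}\deg W+\dim W$.
\item[(D2)] The irreducible components $W$ of the zero set of a subset of $V_j$ satisfy $\sum_Wj^{\dim W}\deg W\le(t+1)\kappa j^{t+1}$.
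\item[(D3)] If $Q\in V_j$ does not vanish identically on $W$, then its divisor on $W$ has degree at most $j\deg W$.
\end{itemize}

\subsubsection{Taylor coefficients}

Let $F$ be a number field and $v$ a place of $F$. Let $\C_v$ be the completion of an algebraic closure of $F_v$. For $g=\sum g_jz^j\in\C_v[[z]]$ and $r>0$ put
\[
\|g\|_{v,r}=\sum_j|g_j|_vr^j\quad\text{if }v\mid\infty,\qquad
\|g\|_{v,r}=\sup_j|g_j|_vr^j\quad\text{if }v\nmid\infty .
\]
These norms are submultiplicative. For a polynomial $P$, let $|P|_v$ be the largest absolute value of its coefficients.

\begin{definition}\label{gb}
A tuple $w$ of power series is \emph{globally bounded} if its coefficients lie in a number field $F$ and there are numbers $0<r_v\le1\le B_v$, equal to $1$ for almost all places $v$, such that $\|w_i\|_{v,r_v}\le B_v$ for all $i$ and $v$.
\end{definition}

The next lemma is an analogue of Eisenstein's theorem. Bounds of this kind are classical in Mahler's method \cite{Ni}.

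\begin{lemma}\label{eis}
If $f$ is a Mahler tuple defined over $\Qb$, then $w$ is globally bounded.
\end{lemma}

\begin{proof}
By \eqref{inverse} there are $E_i\in\Qb[z,X,Y]$ such that $w_i$ is a simple root of $E_i(z,\sigma w,Y)$. Put $c_i=\ord\partial_YE_i(z,\sigma w,w_i)$ and take an integer $s>\max c_i$. Write $w=\tilde w+z^su$, where $\tilde w$ is a vector of polynomials and $u(0)=0$. Since $z^{2s}$ divides $p^s$, Taylor's formula gives
\[
0=E_i(z,\sigma\tilde w,\tilde w_i)+z^s\,\partial_YE_i(z,\sigma\tilde w,\tilde w_i)\,u_i+z^{2s}S_i(\sigma u,u_i).
\]
Here $S_i$ is a polynomial whose coefficients lie in $\Qb(z)$ and are regular at $0$. The derivative in the second term has order $c_i$. So the last two terms, and hence the first, have order greater than $s+c_i$. Dividing, we obtain a system
\[
u=z\,R(\sigma u,u),
\]
where $R$ is a vector of polynomials of the same kind as the $S_i$. Let $F$ be a number field over which $p$, $\tilde w$ and $R$ are defined. The sequence $u^{(0)}=0$, $u^{(j+1)}=zR(\sigma u^{(j)},u^{(j)})$ converges to $u$ in the $z$-adic topology, so $u$ has coefficients in $F$.

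For each $v$ choose $r_v\le1$ so small that $\|p\|_{v,r_v}\le r_v$, and that $zR$ takes values in the unit ball of $\|\cdot\|_{v,r_v}$ when its arguments do. The Taylor coefficients of $p$ and of the coefficients of $R$ are $v$-integral for almost all $v$, and for these $v$ we take $r_v=1$. The first condition gives $\|\sigma g\|_{v,r_v}\le\|g\|_{v,r_v}$. So all the $u^{(j)}$ lie in the unit ball, and so does $u$. The lemma follows.
\end{proof}

\section{The order at the origin}\label{sec_origin}

In this section $f$ is any Mahler tuple. The constants depend only on $p$ and $f$; in particular they do not depend on $\kappa$.

\begin{lemma}\label{transport}
There are integers $\rho_0,C_1\ge1$ with the following property. Let $\beta\in\Omega^t$ satisfy $\rho_0\le\ord(\beta-w)<\infty$. Then there is $\beta'\in\Omega^t$ such that
\begin{enumerate}
\item[a)] $\ord(\beta'-w)\ge\ord(\beta-w)+1$;
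\item[b)] for every $j\ge1$ and every $Q\in V_j$ with $Q(z,\beta')\ne0$, there is $Q^*\in V_{C_1j}$ with $\ord Q(z,\beta')\le\ord Q^*(z,\beta)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $b\ne0$ such that $b(p)z$ is integral over $\C[p]$, and let $H_0(p,Y)$ be its minimal polynomial. By \eqref{inverse} there is $a=A(p,\sigma w)\ne0$ such that each $aw_i$ is integral over the polynomial ring $\C[p,\sigma w]$. Let $H_i(p,\sigma w,Y)$ be the minimal polynomial of $aw_i$. Let the integer $c$ bound the orders of $a$ and of the non-zero series $\partial_YH_i(p,\sigma w,aw_i)$. Put $\rho_0=2c+1$.

Let $\rho=\ord(\beta-w)$ and $h_i(Y)=H_i(p,\sigma\beta,Y)$. We have $\ord(\sigma\beta-\sigma w)=d\rho>c$. Hence $\ord h_i(aw_i)\ge d\rho$ and $\ord h_i'(aw_i)\le c$. Since $h_i'/h_i$ is the sum of $1/(Y-\eta)$ over the roots $\eta\in\Omega$ of $h_i$, some root $\eta_i$ satisfies $\ord(\eta_i-aw_i)\ge d\rho-c$. Also $\ord(A(p,\sigma\beta)-a)\ge d\rho$, so $\ord A(p,\sigma\beta)\le c$. Put $\beta'_i=\eta_i/A(p,\sigma\beta)$. Then
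\[
\ord(\beta'-w)\ge d\rho-2c\ge\rho+1,
\]
which is a).

For b), apply Lemma~\ref{elim} in the valuation ring of $\Omega$, with $u=p$, $x=\sigma\beta$, $y_0=z$ and $y_i=\beta_i'$. It gives $Q^\sharp\in V_{C_0j}$ with $\ord Q(z,\beta')\le\ord Q^\sharp(p,\sigma\beta)<\infty$. As $Q^\sharp(p,\sigma\beta)=\sigma\bigl(Q^\sharp(z,\beta)\bigr)$, we may take $Q^*=(Q^\sharp)^d$.
\end{proof}

\begin{lemma}\label{key}
There is an integer $C_2\ge1$ with the following property. Let $\rho>0$, and suppose that some non-zero $P\in V_N$ satisfies $\ord P(z,w)\ge\rho$. Then for every $\beta\in\Omega^t$ with $\ord(\beta-w)\ge\rho$ there is $Q\in V_{C_2N}$ such that
\[
\ord Q(z,w)\ge\rho\qquad\text{and}\qquad Q(z,\beta)\neq0 .
\]
\end{lemma}

\begin{proof}
We shall have $C_2\ge\rho_0$, so for $\rho<\rho_0$ we can take $Q=z^{\rho_0}$. Assume $\rho\ge\rho_0$ and put
\[
I_j=\{Q\in V_j:\ \ord Q(z,w)\ge\rho\}.
\]
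Let $\omega$ be the least index with $I_\omega\ne0$, so that $1\le\omega\le N$. Call a point $(z,\beta)$ \emph{close} if $\ord(\beta-w)\ge\rho$. Call an irreducible variety $W\subset\C^{1+t}$ close if it has a close $\Omega$-point. Let $T_i$ be the union of the close components of the zero set of $I_{C_1^i\omega}$. Then $T_{i+1}\subset T_i$. It suffices to find a constant $i_0$ with $T_{i_0}=\emptyset$.

\emph{Step 1: $T_i$ has few components.} Let $W$ be one of them. By \eqref{lip}, a polynomial vanishing on $W$ has order at least $\rho$ at $(z,w)$. So $V_{\omega-1}$ restricts injectively to $W$. If $\omega\ge2$, we apply (D1) with $j=\omega-1$, using $\dim V_j\ge\kappa j^{t+1}/t!$. If $\omega=1$, we apply it with $j=1$, using that $1,z,\dots,z^\kappa$ are linearly independent on $W$. In both cases
\[
(t+1)\,\omega^{\dim W}\deg W\ge\omega^{\dim W}\deg W+\dim W\ge\frac{\kappa\,\omega^{t+1}}{2^{t+1}t!}.
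\]
By (D2), the set $T_i$ has at most $c_tC_1^{i(t+1)}$ components, where $c_t$ depends only on $t$.

\emph{Step 2: if $T_{i+1}\ne\emptyset$, then $T_{i+1}\ne T_i$.} Let $\delta_i$ be the supremum of $\ord(\beta-w)$ over the close points of $T_i$. It is finite, because by \eqref{lip} it is at most $\ord Q(z,w)$ for any non-zero $Q\in I_\omega$. Let $(z,\beta)$ be a close point of $T_{i+1}$, and let $\beta'$ be given by Lemma~\ref{transport}. We claim that the close point $(z,\beta')$ lies on $T_i$.

Otherwise some $Q\in I_{C_1^i\omega}$ has $Q(z,\beta')\neq0$. By \eqref{lip}, $\ord Q(z,\beta')\ge\rho$. Part b) of the lemma gives $Q^*\in V_{C_1^{i+1}\omega}$ with $\rho\le\ord Q^*(z,\beta)<\infty$. By \eqref{lip} again, $Q^*\in I_{C_1^{i+1}\omega}$. Hence $Q^*(z,\beta)=0$, a contradiction. The claim and part a) give $\delta_i\ge\delta_{i+1}+1$, so $T_{i+1}\neq T_i$.

\emph{Step 3: the chain is short.} Let $\nu(T_i)$ be the vector that lists the numbers of components of $T_i$ of dimensions $t,t-1,\dots,0$. Suppose $T_{i+1}\subsetneq T_i$, and consider the largest dimension in which their sets of components differ. In that dimension, every component of $T_{i+1}$ is a component of $T_i$. So $\nu(T_{i+1})<\nu(T_i)$ in the lexicographic order.

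Consider all finite, strictly decreasing sequences of vectors in $\mathbb Z_{\ge0}^{t+1}$ whose term of index $i$ has entries at most $c_tC_1^{i(t+1)}$. They form a finitely branching tree. It has no infinite branch, as the lexicographic order is a well-ordering. By K\"onig's lemma the tree is finite, and it depends only on $t$ and $C_1$. This gives $i_0$.
\end{proof}

\begin{proposition}\label{origin}
Every Mahler tuple satisfies \eqref{mult}.
\end{proposition}

\begin{proof}
Replace $(M,N)$ by $(M+N+1,N+1)$, apply Corollary~\ref{reduce}, and take $\kappa=\lceil M/N\rceil$. We see that it suffices to prove $m\le K\kappa N^{t+1}$, where $m=\ord P(z,w)$ and $P\in V_N$ is non-zero. We may assume $m>0$.

Let $o=(0,w(0))$, let $\tilde w$ be the truncation of $w$ modulo $z^{m+1}$, and put $\ga=(X_1-\tilde w_1,\dots,X_t-\tilde w_t)$. In the local ring of $\C^{1+t}$ at $o$, the ideal $\ga+(P)$ has colength $m$. For an irreducible variety $W\subset\{P=0\}$, put $e(W)=e(\ga,\cO_{W,o})$ if $o\in W$, and $e(W)=0$ otherwise. Extend $e$ to cycles by linearity. By (M1) and (M2), the divisor $\Gamma_t$ of $P$ satisfies $e(\Gamma_t)=m$.

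We claim that for each such $W$ with $o\in W$ and $\dim W\ge1$ there is $Q_W\in V_{2C_2N}$ whose image in $\cO_{W,o}$ is non-zero and integral over $\ga\cO_{W,o}$.

If $W\subset\{z=0\}$, one of the polynomials $X_i-w_i(0)$ will do. Otherwise, let $\rho_W$ be the supremum of $\ord(\beta-w)$ over the points $(z,\beta)\in W(\Omega)$. There is an arc of $W$ through $o$ that is not contained in $\{z=0\}$, so $\rho_W>0$. By \eqref{lip}, $\rho_W\le m$. Apply Lemma~\ref{key} with $\rho=\rho_W/2$ and a point of $W$ with $\ord(\beta-w)\ge\rho$. Let $Q_W$ be the square of the resulting polynomial. It does not vanish identically on $W$, and $\ord Q_W(z,w)\ge\rho_W$.

We check the condition of (M4). If $\psi(z)=0$, then $\ga$ and the maximal ideal generate the same ideal of $\C[[\tau]]$, and the condition holds because $Q_W(o)=0$. If $\psi(z)\ne0$, we change the parameter so that $\psi(z)$ is a power of $\tau$. Then $\psi$ defines a point $(z,\beta)\in W(\Omega)$. Since $\ord(\beta-w)\le\rho_W\le m$, inequality \eqref{lip} gives
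\[
\ord Q_W(z,\beta)\ge\ord(\beta-w)=\ord(\beta-\tilde w),
\]
as required. This proves the claim.

For $j=t,\dots,1$ we now build a cycle $\Gamma_{j-1}$ from $\Gamma_j$. We discard the components that miss $o$, and we replace every other component $W$ by the divisor of $Q_W$ on $W$, keeping multiplicities. By (M3) and (M1), $e(\Gamma_j)\le e(\Gamma_{j-1})$. By (D3), $\deg\Gamma_{j-1}\le2C_2N\deg\Gamma_j$. Since $\Gamma_0$ has dimension zero,
\[
m\le e(\Gamma_0)\le\deg\Gamma_0\le(2C_2N)^t\,(t+1)\kappa N. \qedhere
\]
\end{proof}

\section{Transference lemma}\label{sec_transference}

The next statement turns a multiplicity estimate into an analytic lower bound of the same strength. It involves no functional equation. In particular it applies to all globally bounded series covered by the formal multiplicity lemma of \cite{Z2}, whatever the map $\phi$.

\begin{theorem}[Transference lemma]\label{transfer}
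Let $w=(w_1,\dots,w_t)$ be a globally bounded tuple, with $F$, $r_v$, $B_v$ as in Definition~\ref{gb}. Fix a place $v$ and $0<r\le r_v$. There is a constant $K$ with the following property.

Let $M,N,m$ be positive integers such that $\ord Q(z,w)<m$ for every non-zero $Q\in V(2M,2N)$ with coefficients in $F$. Then every $P\in V(M,N)$ with coefficients in $\C_v$ satisfies
\[
\|P(z,w)\|_{v,r}\ge|P|_v\,e^{-Km}.
\]
\end{theorem}

\begin{proof}
Put $h=\dim V(M,N)$ and $h'=\dim V(2M,2N)$, so that $h'\le2^{t+1}h$. By hypothesis, the map sending $Q\in V(2M,2N)$ to the first $m$ Taylor coefficients of $Q(z,w)$ is injective. Hence $m\ge h'>2M+2N$. We select $h'$ of these coefficients so as to obtain an invertible linear map $E$. Let $\Delta\in F^*$ be its determinant in the basis of monomials.

At each place $u$ of $F$, the entries of $E$ have absolute value at most $B_u^{2N}r_u^{-m}\le(B_u/r_u)^m$. So $|\Delta|_u\le(B_u/r_u)^{mh'}$ at the finite places. At the infinite places there is an extra factor $h'!\le e^{mh'}$. Since $B_u=r_u=1$ for almost all $u$, the product formula gives
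\begin{equation}\label{detlow}
|\Delta|_v\ge e^{-c_1mh'} .
\end{equation}

Now we work over $\C_v$. Assume $|P|_v=1$ and put $\varepsilon=\|P(z,w)\|_{v,r}$. For $Q\in V(M,N)$ we have
\[
\|Q(z,w)\|_{v,r}\le hB_v^N|Q|_v\qquad\text{and}\qquad|Q|_v\le e^{2(M+tN)}|PQ|_v .
\]
The second inequality is Gelfond's lemma if $v$ is infinite and Gauss's lemma otherwise \cite[\S1.6]{BG}. Each of the first $m$ coefficients of $(PQ)(z,w)$ has absolute value at most $r^{-m}\varepsilon\|Q(z,w)\|_{v,r}$. Therefore
\begin{equation}\label{small}
|E(R)|_v\le\varepsilon\,e^{c_2m}|R|_v\qquad\text{for all }R\in P\cdot V(M,N).
\end{equation}
The subspace $P\cdot V(M,N)$ of $V(2M,2N)$ has dimension $h$. Choose a basis $R_1,\dots,R_{h'}$ of $V(2M,2N)$ whose first $h$ elements lie in this subspace, with $|R_i|_v\le1$ and with determinant of absolute value $1$. If $v$ is infinite, an orthonormal basis will do. If $v$ is finite, Gaussian elimination with maximal pivots provides one.

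We compute $|\Delta|_v$ from the columns $E(R_i)$. We use \eqref{small} for the first $h$ columns, and the bound on the entries of $E$ for the others. This gives
\[
|\Delta|_v\le\varepsilon^h\,e^{c_3mh'} .
\]
Comparing with \eqref{detlow}, we find $\log\varepsilon\ge-(c_1+c_3)mh'/h\ge-2^{t+1}(c_1+c_3)m$.
\end{proof}

\section{Principal result}

\begin{theorem}[Zero counting lemma]\label{main}
Let $f$ be a Mahler tuple defined over $\Qb$, of transcendence degree $t\ge1$ over $\C(z)$, and let $w$ be a transcendence basis chosen among its coordinates. Put
\[
\Phi(M,N)=(M+N+1)(N+1)^t .
\]
Each of the following statements holds with a constant $K$ independent of $M$, $N$ and $P$.
\begin{enumerate}
\item[a)] Let $f$ be holomorphic in a domain $\cD\ni0$, and let $\cE\subset\cD$ be compact. For every complex polynomial $P$ of bi-degree at most $(M,N)$ with $P(z,f)\ne0$,
\[
\cN\bigl(P(z,f),\cE\bigr)\le K\,\Phi(M,N).
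\]
\item[b)] Let the disc $|z|\le r$ lie in $\cD$, with $r>0$. For every complex $P\in V(M,N)$,
\[
\max_{|z|\le r}|P(z,w(z))|\ge|P|\,e^{-K\Phi(M,N)} .
\]
\item[c)] Embed $\Qb$ in $\C_v$ for a finite place $v$. Let $0<r<R$, and assume that all the $\|f_i\|_{v,R}$ are finite. For every polynomial $P$ over $\C_v$ of bi-degree at most $(M,N)$ with $P(z,f)\ne0$, the function $P(z,f)$ has at most $K\Phi(M,N)$ zeros in the disc $|z|_v\le r$, counted with multiplicity.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{lower}, the bounds a) and c) are optimal up to the constant when $M\ge N$. The term $N$ in the first factor of $\Phi$ cannot be dropped in general, because $z$ may be one of the $f_i$. The exponent in b) is also optimal for $M\ge N$ and $N$ large: apply the Schwarz lemma to a function whose order at $0$ is at least \eqref{lower}.
\end{remark}

We use a form of Jensen's inequality. Let $\cE$ be a compact subset of a bounded domain $\cD'$, and let $g\ne0$ be holomorphic and bounded in $\cD'$. Then
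\begin{equation}\label{jensen}
\cN(g,\cE)\le c(\cE,\cD')\,\log\frac{\sup_{\cD'}|g|}{\max_{\cE}|g|}.
\end{equation}
Indeed, $\log|g(z)|\le\log\sup_{\cD'}|g|-\sum_aG(z,a)$, where $a$ runs over the zeros of $g$ in $\cE$ and $G$ is the Green function of $\cD'$. On $\cE\times\cE$ this function is bounded below by a positive constant.

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $(M,N)$ by $(M+N+1,N+1)$, we may assume $M\ge N\ge1$. By Lemma~\ref{eis}, the tuple $w$ is globally bounded. By Proposition~\ref{origin}, the hypothesis of Theorem~\ref{transfer} holds with $m=O(\Phi(M,N))$. So for every place $v$ and every sufficiently small $r'>0$ there is $K$ such that
\begin{equation}\label{allplaces}
\|Q(z,w)\|_{v,r'}\ge|Q|_v\,e^{-K\Phi(M,N)}\qquad\text{for all }Q\in V(M,N).
\end{equation}
Take the place given by $\Qb\subset\C$ and $r'\le r/2$. Cauchy's inequalities give $\|g\|_{v,r'}\le2\max_{|z|\le r}|g|$, and b) follows.

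For a), enlarge $\cE$ so that it contains a disc about $0$. Choose a domain $\cD'\supset\cE$ that is relatively compact in $\cD$. Let $P^\sharp$ be given by Corollary~\ref{reduce}, normalized by $|P^\sharp|=1$, and put $g=P^\sharp(z,w)$. The quotient $g/P(z,f)$ is holomorphic in $\cD$, so $\cN(P(z,f),\cE)\le\cN(g,\cE)$. We have $\log\sup_{\cD'}|g|\le c(M+N)$. By b), $\log\max_\cE|g|\ge-K\Phi(C_0M,C_0N)$. Now \eqref{jensen} gives a).

For c), define $g$ in the same way over $\C_v$. By the theory of Newton polygons, the number of its zeros in $|z|_v\le r$ is at most
\[
\frac{\log\|g\|_{v,R}-\log\|g\|_{v,r}}{\log(R/r)} .
\]
The first term of the numerator is at most $c(M+N)$, and \eqref{allplaces} with $r'\le r$ bounds the second.
\end{proof}

\section{Applications}

\subsubsection*{One solution of a linear Mahler equation}

We prove Theorem~\ref{single}. The estimate at the origin comes from a Wronskian of algebraic functions. Kayal and Saha \cite{KS} used a Wronskian in a similar way for sums of square roots of polynomials.

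\begin{proof}[Proof of Theorem~\ref{single}]
Here $p(z)=z^d$, and $c$ denotes various constants. By factoring $P$, we reduce the first assertion to the bound $\ord P(z,f)\le cMN^2$, where $P$ is irreducible, has degree exactly $N\ge1$ in $X$, and has degree at most $M$ in $z$, with $M\ge1$.

Let $\alpha_1,\dots,\alpha_N\in\Omega$ be the roots of $P$, numbered so that $\rho=\ord(f-\alpha_1)$ is maximal. If $\rho\le0$, then $\ord P(z,f)\le M$. Otherwise $\ord\alpha_1\ge0$. Since $\ord(f-\alpha_i)\le\ord(\alpha_1-\alpha_i)$, we get
\[
\ord P(z,f)\le\rho+\ord\partial_XP(z,\alpha_1)\le\rho+\ord\operatorname{Res}_X(P,\partial_XP)\le\rho+2MN .
\]
It remains to bound $\rho$, and we may assume $\rho>\ord a_0$. Then
\[
y=\sum_ja_j\,\sigma^j\alpha_1=\sum_ja_j\,\sigma^j(\alpha_1-f)
\]
has order exactly $\rho+\ord a_0$, since the terms with $j\ge1$ in the last sum have order at least $2\rho$. In particular $y\neq0$.

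Let $P_j=P(z^{d^j},X)$ for $0\le j\le\ell$. Its roots are the distinct elements $\sigma^j\alpha_i$. Let $\mathbb L\subset\Omega$ be the splitting field of $\prod_j P_j$ over $\C(z)$. The $\C$-span of the elements $a_j\sigma^j\alpha_i$ contains $y$ and is stable under the Galois group of $\mathbb L$. Choose a basis $u_1,\dots,u_s$ of this span among those elements, so that $s\le(\ell+1)N$. Let $\Delta\ne0$ be its Wronskian.

The conjugates of $\Delta$ are constant multiples of $\Delta$. For each $x\in\PP^1(\C)$, embed $\mathbb L$ in the field of Puiseux series at $x$, using the given embedding for $x=0$. Then
\begin{equation}\label{sumzero}
\sum_{x\in\PP^1(\C)}\ord_x\Delta=0 .
\end{equation}

For $x\in\C$ put $e_{j,x}=\ord_x\operatorname{Res}_X(P_j,\partial_XP_j)$ and $e_x=\sum_je_{j,x}$. Thus $\sum_xe_x\le cMN$. The polynomial $P_j(x,X)$ is non-zero, because $P$ is irreducible. Let $n_0$ be the number of its distinct roots. The Sylvester matrix of $P_j$ and $\partial_XP_j$ has corank at least $N-n_0$ at $x$, so $N-n_0\le e_{j,x}$. At least $2n_0-N$ roots of $P_j(x,X)$ are simple. By Hensel's lemma, at most $2e_{j,x}$ roots of $P_j$ therefore lie outside $\C[[z-x]]$. The sum of their pole orders is the order at $x$ of the leading coefficient of $P_j$, which is at most $e_{j,x}$.

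Each derivation lowers $\ord_x$ by at most $1$, and it preserves $\C[[z-x]]$. Estimating the Wronskian column by column, we find
\[
\ord_x\Delta\ge-(2s+1)e_x .
\]
At $x=0$ we may replace one of the $u_i$ by $y$, which multiplies $\Delta$ by a non-zero constant. This gives
\[
\ord_0\Delta\ge\rho-s-(2s+1)e_0 .
\]
Finally, $\ord_\infty u_i\ge-cM$ and $d/dz$ does not lower $\ord_\infty$, so $\ord_\infty\Delta\ge-csM$. By \eqref{sumzero},
\[
\rho\le s+(2s+1)\sum_xe_x+csM=O(MN^2).
\]
This proves the first assertion.

Now let $f\in\Qb[[z]]$. Then $(f,\sigma f,\dots,\sigma^{\ell-1}f)$ is a Mahler tuple defined over $\Qb$, and it has a transcendence basis containing $f$. By Lemma~\ref{eis}, $f$ is globally bounded. Apply Theorem~\ref{transfer} to the single series $f$, with $m=O((M+1)(N+1)^2)$. Inequality \eqref{jensen} then gives the second assertion, as in the proof of Theorem~\ref{main}.
\end{proof}

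\subsubsection*{Algebraic points on the graph}

The following corollary uses the method of Bombieri and Pila \cite{BP}. It applies to non-linear systems of any degree. Heights are absolute logarithmic Weil heights.

\begin{corollary}
Let $f$ be as in Theorem~\ref{main}, holomorphic near the disc $|z|\le R$, and let $0<r<R$. There is a constant $K$ such that, for all $\delta,\eta\ge1$, at most
\[
K(\delta^2\eta)^{1+1/t}
\]
points $\alpha$ with $|\alpha|\le r$ have the following property: the numbers $\alpha,f_1(\alpha),\dots,f_n(\alpha)$ generate a number field of degree at most $\delta$, and each has height at most $\eta$.
\end{corollary}

\begin{proof}
Let $N\ge1$, $T=N\eta$ and $h=\dim V(N,N)\ge N^{t+1}/t!$. Let $P\in V(N,N)$ have integer coefficients, with $|P|\le e^T$. By Liouville's inequality, at each of our points $\alpha$ the number $P(\alpha,w(\alpha))$ is either zero or of absolute value at least $e^{-U}$, where $U=c_1\delta T$.

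The Taylor coefficients $g_j$ of $P(z,w)$ satisfy $|g_j|R^j\le e^{c_2T}$. So the terms with $j\ge c_3U$ contribute less than $e^{-U}/2$ on $|z|\le r$. Cut the disc of radius $e^{c_2T}$ into at most $e^{c_4U}$ pieces of diameter less than $(1-r/R)e^{-U}/2$. Classify the polynomials $P$ by the pieces that contain the numbers $g_jR^j$ with $j<c_3U$. There are at most $e^{c_5U^2}$ classes, and at least $e^{Th}$ polynomials with integer coefficients in $[0,e^T]$.

For $N=\lceil c_6(\delta^2\eta)^{1/t}\rceil$ we have $Th>c_5U^2$, so two of these polynomials lie in one class. Their difference $P\neq0$ satisfies $|P(z,w(z))|<e^{-U}$ on $|z|\le r$. Hence $P(z,w)$ vanishes at all our points, and Theorem~\ref{main} bounds their number by $O(N^{t+1})$.
\end{proof}

\subsubsection*{Linear systems with arbitrary complex coefficients}

For linear systems and large $M$, the functional equation can take the place of the product formula.

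\begin{proposition}\label{complex}
Let $f\in\C[[z]]^n$ satisfy $f(z)=A(z)f(z^d)$ with $A\in\mathrm{GL}_n(\C(z))$. Assume that $f$ is holomorphic near the disc $|z|\le R$, and let $0<r<R<1$. There are a constant $K$ and a function $M_0(N)$ with the following property. If $N\ge1$, $M\ge M_0(N)$ and $P$ has bi-degree at most $(M,N)$, then $P(z,f)$ either vanishes identically or has at most $KMN^t$ zeros in $|z|\le r$.
\end{proposition}

\begin{proof}
We omit the archimedean place from the notation. Let $b\neq0$ be a polynomial such that $b$ and the entries of $bA$ are polynomials of degree at most $c$. Let $S_N$ be the space of the series $Q(z,f)$ with $Q$ of bi-degree at most $((c+1)N,N)$. By Proposition~\ref{origin}, its non-zero elements have order less than some integer $m=O(N^{t+1})$.

Thus $\sum_{j<m}|g_j|$ is a norm on the finite-dimensional space $S_N$. So for $\varrho\le r$ and $g\in S_N$ we have $\sum_{j\ge m}|g_j|\varrho^j\le C(N)\varrho^m\sum_{j<m}|g_j|$. Hence there is $\varrho_N>0$ such that
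\begin{equation}\label{dominate}
\|g\|_\varrho\le2\sum_{j<m}|g_j|\varrho^j\qquad(g\in S_N,\ \varrho\le\varrho_N).
\end{equation}

Let $J=d^k$ be the least power of $d$ with $J\ge M/N$. For $M\ge M_0(N)$ we have $J\le dM/N$ and $R^J\le\varrho_N$. Iterating the system $k$ times and sorting the powers of $z$ modulo $J$, we obtain
\[
G(z):=P(z,f(z))\prod_{j<k}b(z^{d^j})^N=\sum_{i<J}z^ig^{[i]}(z^J)\qquad\text{with }g^{[i]}\in S_N .
\]
Applying \eqref{dominate} to each $g^{[i]}$ gives
\[
\|G\|_R\le2\sum_{j<Jm}|G_j|R^j\le2(2R/r)^{Jm}\|G\|_{r/2}\le4(2R/r)^{Jm}\max_{|z|\le r}|G(z)| .
\]
If $P(z,f)\ne0$, then \eqref{jensen} shows that $G$ has $O(Jm)=O(MN^t)$ zeros in $|z|\le r$.
\end{proof}

\end{document}
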